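\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage[font={small}]{caption}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\e{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ze}{\mathbb{Z}_{e}^2}
\newcommand{\Zo}{\mathbb{Z}_{o}^2}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\iv}{{\bf i}}
\newcommand{\jv}{{\bf j}}
\newcommand{\ev}{{\bf e}}
\newcommand{\pv}{{\bf p}}
\newcommand{\sv}{{\bf s}}
\newcommand{\uv}{{\bf u}}
\newcommand{\vv}{{\bf v}}
\newcommand{\x}{{\bf x}}
\newcommand{\zero}{{\bf 0}}
\newcommand{\weakcs}{\overset{*}{\rightharpoonup}}
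\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}
\newcommand{\argmin}[1]{\underset{#1}{\operatorname{argmin}}\;}
\numberwithin{equation}{section}

\begin{document}

\title{Nucleation and growth of lattice crystals by calibration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
A short proof is given of the theorem of Braides, Scilla and Tribuzio on the growth of a lattice set from one point by maximization of the perimeter.
The checkerboard structure of the discrete evolution is certified by explicit weights on the bonds of the lattice, which after the first step depend only on the height of the current set.
The two technical hypotheses of the original theorem, one on the norm and one on the edges of the nucleus, are not needed.
\end{abstract}

\section{Introduction}

In this paper we give a new proof of the main result of Braides, Scilla and Tribuzio \cite{BST}. Their model is a variant of the implicit scheme of Almgren, Taylor and Wang \cite{ATW} in which the perimeter appears with a negative sign, and the competitors are unions of squares of side $\e$. In the critical regime the time step $\tau$ satisfies $\e=\alpha\tau$. After a rescaling, one then starts from $S_0=\{\zero\}$ and chooses $S_{k+1}\subset\Z^2$ as a solution of
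\begin{equation}\label{intro}
\min\Bigl\{-{\rm Per}(A)+\alpha\sum_{\iv\in A}\min_{\sv\in S_k}\varphi(\iv-\sv)\,:\ A\supset S_k\Bigr\}.
\end{equation}
Here ${\rm Per}(A)$ is the perimeter of the union of the unit squares centered in $A$, and $\varphi$ is a norm with the symmetries of the square, normalized by $\varphi(1,0)=1$.

Call a lattice point even or odd according to the parity of the sum of its coordinates, and let the \emph{nucleus} $\mN$ be the set of even points with $\varphi<4/\alpha$. The result is that, if no even point has norm exactly $4/\alpha$, then the scheme has a unique solution, namely
$$
S_k=\mN+\dots+\mN\quad(k\text{ summands}),
$$
and that the corresponding motions converge as $\e\to0$ to the expanding polygons $E(t)=\alpha t\conv(\mN)$. This is the content of \cite[Theorems 38 and 39]{BST} (we use the numbering of the arXiv version), where two more hypotheses are made: an inequality on the increments of $\varphi$, and a monotonicity condition on the normals to the `discrete edges' of $\mN$. The first turns out to be automatic. The second may fail, and we do not use it.

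The difficulty is to show that minimizers of \eqref{intro} contain no odd points. In \cite{BST} the discrete edges of $S_k$ are classified, the region projecting on each of them is covered with tiles of several shapes, the coverings are matched, and the energy is minimized in each tile. We argue instead as follows.

$\bullet$ Suppose that each odd point spreads a unit mass among its four neighbors, at most $1/2$ to each, so that the distance from $S_k$ does not increase on average, and that no even point outside $S_k$ receives more than $1$. Then the even checkerboard is a minimizer (Lemma~\ref{lem:cal}).

$\bullet$ For $k=0$ such a distribution is given by one formula on the unit cells of the lattice (Proposition~\ref{prop:first}).

$\bullet$ For $k\ge1$, an odd point of the octant $0\le x<y$ can send $1/2$ down, $1/4$ to the left and the last $1/4$ in \emph{any} direction without increasing the average distance (Lemma~\ref{lem:key}). It then suffices to direct the last quarters so that they do not collide outside $S_k$. The three-line rule \eqref{rule} does this except on the far part of the axes, and there half of the mass can be dropped because $S_k\supset\mN$ (Proposition~\ref{prop:steps}).

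\smallskip
The model was first studied by Braides and Scilla \cite{BS} for the $\ell^\infty$-norm, as a backward counterpart of the lattice flow of Braides, Gelli and Novaga \cite{BGN}; see \cite{BSol} for the general context. From \cite{BST} we take the idea of treating the first step by the four-point inequality \eqref{four} on blocks of four points, and the use of Minkowski sums. The lower bound in Lemma~\ref{lem:cal} is an instance of weak duality between flows and cuts, whose use for quadratic functions of binary variables goes back to Hammer \cite{Ham} and to Picard and Ratliff \cite{PR}; in combinatorics it would be called a discharging argument. Calibrations of another type are used for ferromagnetic long-range Ising energies in \cite{DSV}. Our contribution is the construction of the weights. The only result we use without proof, besides standard facts of analysis, is Pick's theorem. The non-critical regimes, which are treated in \cite[Section 4]{BST} by separate arguments, are not discussed here.

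{\bf Outline of the paper.}
Section~\ref{sec:notation} collects elementary facts on norms and lattice polygons, and Section~\ref{sec:setting} describes the scheme. Section~\ref{sec:critical} contains the calibration argument and the description of the discrete flow (Theorem~\ref{thm:nucleation}). The passage to the limit (Theorem~\ref{thm:limit}) is in Section~\ref{sec:limit}.

\section{Notation and preliminaries}\label{sec:notation}

We write $\ev_1=(1,0)$, $\ev_2=(0,1)$, and $|\cdot|$ for the Euclidean norm. The sets of even and odd points of $\Z^2$ are $\Ze$ and $\Zo$. Two lattice points at Euclidean distance $1$ are \emph{neighbors}, and form a \emph{bond}; each bond has one even and one odd endpoint. An object is \emph{symmetric} if it is invariant under changes of sign and exchange of the coordinates. Every odd point is mapped by these symmetries to exactly one point of
$$
W=\{(x,y)\in\Zo\,:\,0\le x<y\}.
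$$

\subsection{Symmetric absolute norms}

Throughout the paper $\varphi$ is a norm on $\R^2$ such that
$$
\varphi(x_1,x_2)=\varphi(|x_1|,|x_2|)=\varphi(x_2,x_1),\qquad \varphi(1,0)=1 .
$$
Being even and convex in each variable, $\varphi$ is nondecreasing in $|x_1|$ and in $|x_2|$. In particular $\varphi(\x)\ge\max\{|x_1|,|x_2|\}$.

\begin{lemma}\label{lem:norm}
For all $\vv\in W$ and all $\pv\in\Z^2$ with $p_1,p_2\ge0$ we have
\begin{gather}
\varphi(\vv+\ev_1-\ev_2)\le\varphi(\vv),\label{schur}\\
\varphi(\vv-\ev_2)\le\varphi(\vv)-\tfrac12,\label{half}\\
\varphi(\pv)+\varphi(\pv+\ev_1+\ev_2)\le\varphi(\pv+\ev_1)+\varphi(\pv+\ev_2).\label{four}
\end{gather}
\end{lemma}

\begin{proof}
The point $\vv+\ev_1-\ev_2$ lies on the segment from $\vv$ to $(v_2,v_1)$, whose endpoints have the same norm. This gives \eqref{schur}. In the same way, for every $h\ge0$,
\begin{equation}\label{H3}
\varphi(h,h+1)\ge\varphi\bigl(h+\tfrac12,h+\tfrac12\bigr)=\varphi(h,h)+\tfrac12\varphi(1,1)\ge\varphi(h,h)+\tfrac12 .
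\end{equation}
Taking $h=v_1$ and using the convexity of $\varphi(h,\cdot)$ we get \eqref{half}. Finally, with $n=p_1+p_2+1$,
$$
\pv=\frac{p_1}{n}(\pv+\ev_1)+\frac{p_2}{n}(\pv+\ev_2),\qquad
\pv+\ev_1+\ev_2=\frac{p_2+1}{n}(\pv+\ev_1)+\frac{p_1+1}{n}(\pv+\ev_2).
$$
We obtain \eqref{four} by applying the triangle inequality to both identities and adding.
\end{proof}

\subsection{Minkowski sums of the nucleus}

We fix $\alpha>0$ outside the \emph{singular set}
$\Lambda^\varphi=\{4/\varphi(\iv):\iv\in\Ze\setminus\{\zero\}\}$, and we set
$$
\mN=\{\iv\in\Ze\,:\,\varphi(\iv)<4/\alpha\},\qquad P=\conv(\mN).
$$
Both sets are symmetric and contain $\zero$, and $P\cap\Ze=\mN$ by the convexity of $\varphi$. We denote by $\mN[k]$ the set of sums of $k$ elements of $\mN$, with $\mN[0]=\{\zero\}$. The next fact holds for all convex lattice polygons and is well known (see, e.g., \cite{LR}).

\begin{lemma}\label{lem:sum}
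For every integer $k\ge0$ we have $\mN[k]=kP\cap\Ze$.
\end{lemma}

\begin{proof}
The inclusion $\subset$ is clear, and so is the equality when $\mN=\{\zero\}$. Otherwise $P$ is two-dimensional, by symmetry. Subdivide it into triangles with vertices in $\Ze$ and containing no other point of $\Ze$. By Pick's theorem \cite{Pick}, such a triangle has half the area of a fundamental cell of the lattice $\Ze$, so that two of its sides form a basis of $\Ze$. Any $\iv\in kP\cap\Ze$ can be written as $t_0{\bf a}_0+t_1{\bf a}_1+t_2{\bf a}_2$, where the ${\bf a}_l\in\mN$ are the vertices of one triangle, $t_l\ge0$ and $t_0+t_1+t_2=k$. Since
$\iv-k{\bf a}_0=t_1({\bf a}_1-{\bf a}_0)+t_2({\bf a}_2-{\bf a}_0)$ belongs to $\Ze$, the $t_l$ are integers. Hence $\iv\in\mN[k]$.
\end{proof}

\section{Setting of the problem}\label{sec:setting}

For $A\subset\Z^2$ let $E(A)=A+[-\frac12,\frac12]^2$. The admissible sets at scale $\e$ form the class $\D_\e=\{\e E(A):A\subset\Z^2\text{ finite}\}$, and $Z_\e(E)=E\cap\e\Z^2$ is the set of centers of $E\in\D_\e$. (Infinite sets $A$ would have infinite perimeter or infinite dissipation.) For $E\supset F\ne\emptyset$ in $\D_\e$ the energy of \cite{BST} reads
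$$
\F_{\e,\tau}(E,F)=-\e\,\mathcal H^1(\partial E)+\frac{\e^2}{\tau}\sum_{\iv\in Z_\e(E)}\ \min_{\sv\in Z_\e(F)}\varphi(\iv-\sv),
$$
and the scheme is
\begin{equation}\label{scheme}
E^0_{\e,\tau}=\e E(\{\zero\}),\qquad
E^{k+1}_{\e,\tau}\in\argmin{E\in\D_\e,\ E\supset E^k_{\e,\tau}}\F_{\e,\tau}(E,E^k_{\e,\tau}).
\end{equation}
We set $E_{\e,\tau}(t)=E_{\e,\tau}^{\lfloor t/\tau\rfloor}$. A \emph{minimizing movement} at regime $\e=\alpha\tau$ is a family of sets $E(t)$, $t\ge0$, which for each $t$ is the Hausdorff limit of $E_{\e,\tau}(t)$ along a fixed sequence $\e=\alpha\tau\to0$.

Let $\e=\alpha\tau$. Given a finite nonempty set $S\subset\Z^2$, define
$$
d(\iv)=\min_{\sv\in S}\varphi(\iv-\sv),\qquad w(\iv)=4-\alpha\,d(\iv).
$$
If $b(A)$ is the number of bonds with both endpoints in $A$, then $E(A)$ has perimeter $4\#A-2b(A)$. Hence for $A\supset S$ we have $\F_{\e,\tau}(\e E(A),\e E(S))=\e^2\F_S(A)$, where
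\begin{equation}\label{energy}
\F_S(A)=2b(A)-\sum_{\iv\in A}w(\iv).
\end{equation}
The solutions of \eqref{scheme} are therefore the sequences $E^k_{\e,\tau}=\e E(S_k)$ with
\begin{equation}\label{scaled}
S_0=\{\zero\},\qquad S_{k+1}\in\argmin{A\supset S_k,\ A\text{ finite}}\F_{S_k}(A).
\end{equation}

\section{The critical regime: calibration of the checkerboard}\label{sec:critical}

In this section $S$ is a finite nonempty subset of $\Ze$. Since $\Ze$ is a group and $\alpha\notin\Lambda^\varphi$,
\begin{equation}\label{sign}
w\ne0\ \text{ on }\Ze,\qquad \{\iv\in\Ze:w(\iv)>0\}=S+\mN .
\end{equation}

\subsection{A sufficient condition for minimality}

We consider weights $m(\jv,\iv)\ge0$, defined for $\jv$ odd and $\iv$ even, which vanish unless $\iv$ and $\jv$ are neighbors. We say that $\jv$ \emph{sends} the mass $m(\jv,\iv)$ to $\iv$.

\begin{definition}\label{def:cal}
The weights $m$ are a \emph{calibration} for $S$ if
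\begin{itemize}
\item[(a)] $m\le\frac12$, and every even point outside $S$ receives a total mass at most $1$;
\item[(b)] $w(\jv)\le\sum_\iv m(\jv,\iv)w(\iv)$ for every odd $\jv$;
\item[(c)] if equality holds in (b) at $\jv$, then some even point outside $S$ receives a positive mass both from $\jv$ and from a point $\jv'$ with $|\jv'|>|\jv|$.
\end{itemize}
\end{definition}

Condition (c) serves only for uniqueness. If $\jv$ sends a total mass $1$, then (b) at $\jv$ is equivalent to
\begin{equation}\label{mean}
\sum_\iv m(\jv,\iv)\,d(\iv)\le d(\jv).
\end{equation}

\begin{lemma}\label{lem:cal}
If $S$ has a calibration, then $S+\mN$ is the unique minimizer of $\F_S$ among the finite sets containing $S$.
\end{lemma}

\begin{proof}
Let $A\supset S$ be finite and let $O=A\cap\Zo$. For $\iv$ even, let $n(\iv)$ be the number of its neighbors in $O$, and let $\mu(\iv)=\sum_{\jv\in O}m(\jv,\iv)$. Write $w^\pm=\max\{\pm w,0\}$. We have $b(A)=\sum_{\iv\in A\cap\Ze}n(\iv)$ and, by \eqref{sign}, $\F_S(S+\mN)=-\sum_{\iv\in\Ze}w^+(\iv)$. Adding and subtracting $\sum_\iv\mu(\iv)w(\iv)$, we get
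\begin{equation}\label{identity}
\begin{aligned}
\F_S(A)-\F_S(S+\mN)={}&\sum_{\jv\in O}\Bigl[\sum_\iv m(\jv,\iv)w(\iv)-w(\jv)\Bigr]
+\sum_{\iv\in\Ze\cap A}\bigl[2n(\iv)-\mu(\iv)w(\iv)+w^-(\iv)\bigr]\\
&+\sum_{\iv\in\Ze\setminus A}\bigl[w^+(\iv)-\mu(\iv)w(\iv)\bigr].
\end{aligned}
\end{equation}
Every bracket is nonnegative: in the first sum by (b), in the second since $\mu w\le4\mu\le2n$, and in the third since $0\le\mu\le1$ outside $S$. Thus $S+\mN$ is a minimizer.

Suppose that all brackets vanish and that $O\neq\emptyset$. Choose $\jv\in O$ with $|\jv|$ maximal. By (c) there is an even $\iv\notin S$ receiving mass from $\jv$ and from a point outside $O$, so that $0<\mu(\iv)<1$. Moreover $w(\iv)<4$ and $w(\iv)\ne0$. The bracket corresponding to $\iv$ is then positive, whether or not $\iv\in A$, which is a contradiction. Hence $O=\emptyset$ and $\mu=n=0$. Now $w^-=0$ on $A$ and $w^+=0$ on $\Ze\setminus A$, and \eqref{sign} gives $A=S+\mN$.
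\end{proof}

\subsection{The first step of the evolution}

\begin{proposition}\label{prop:first}
The set $S=\{\zero\}$ has a calibration.
\end{proposition}

\begin{proof}
Here $d=\varphi$. For every even $\pv$ with $p_1,p_2\ge0$ consider the \emph{cell} $C(\pv)$ with vertices $\pv$, $\pv+\ev_1$, $\pv+\ev_2$ and $\pv'=\pv+\ev_1+\ev_2$. If $\jv$ is one of its two odd vertices and $\bar\jv$ is the other, set
$$
\theta=\frac{\varphi(\jv)-\varphi(\bar\jv)}{\varphi(\pv')-\varphi(\pv)} .
$$
The denominator is positive, because $\pv'\neq\zero$ and $\pv'\ge\lambda\pv$ componentwise for some $\lambda>1$. Also $|\theta|\le1$, because $\varphi(\jv)$ and $\varphi(\bar\jv)$ lie between $\varphi(\pv)$ and $\varphi(\pv')$. Within this cell we let
$$
\jv\ \text{ send }\ \frac{1-\theta}4\ \text{ to }\pv\quad\text{and}\quad\frac{1+\theta}4\ \text{ to }\pv' .
$$
Exchanging $\jv$ and $\bar\jv$ changes the sign of $\theta$. So each odd vertex of the cell sends $\frac12$ and each even vertex receives $\frac12$. By \eqref{four},
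\begin{equation}\label{cell}
\frac{1-\theta}4\varphi(\pv)+\frac{1+\theta}4\varphi(\pv')
=\frac{\varphi(\pv)+\varphi(\pv')+\varphi(\jv)-\varphi(\bar\jv)}4\le\frac{\varphi(\jv)}2 .
\end{equation}
We reflect the cells and the masses into the other quadrants, and define $m$ as the sum of the contributions of all cells. These weights are symmetric.

Every lattice point other than $\zero$ is a vertex of exactly two cells: two of the same quadrant if it is off the axes, and two mirror images if it is on an axis. Hence every even point other than $\zero$ receives $1$ and every odd point sends $1$. Adding \eqref{cell} over the two cells at $\jv$ gives \eqref{mean}, and thus (b).

It remains to check that $m\le\frac12$ and (c), and we may assume $\jv\in W$. In the cell $C(\jv-\ev_2)$ we have $\bar\jv=\jv+\ev_1-\ev_2$, so that $\theta\ge0$ by \eqref{schur}. In this cell $\jv$ therefore sends at most $\frac14$ to $\jv-\ev_2$ and at least $\frac14$ to $\iv=\jv+\ev_1$. A bond at $\jv$ is a side of two cells only if $j_1=0$ and the bond joins $\jv$ to $\jv-\ev_2$; it then carries at most $\frac14+\frac14$. Any other bond is a side of at most one cell, so $m\le\frac12$. Finally, in the cell $C(\iv)$ the point $\iv\ne\zero$ receives a total of $\frac12$ from $\iv+\ev_1$ and $\iv+\ev_2$, both of which have larger Euclidean norm than $\jv$. This proves (c).
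\end{proof}

\subsection{The subsequent steps}

From now on $S=K\cap\Ze$, where $K$ is a bounded symmetric convex set containing $\zero$. The next lemma is all we need about nearest points in $S$.

\begin{lemma}\label{lem:key}
For every $\jv\in W$,
\begin{equation}\label{key}
2d(\jv-\ev_2)+d(\jv-\ev_1)\le3d(\jv)-1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\sv\in S$ be such that $\vv=\jv-\sv$ satisfies $\varphi(\vv)=d(\jv)$. We first show that $\sv$ can be chosen with $\vv\in W$. If $v_1<0$, then $s_1>j_1\ge0$, and we replace $\sv$ by $(2j_1-s_1,s_2)$. This is an even point on the segment from $\sv$ to $(-s_1,s_2)$, hence it belongs to $S$; the replacement changes only the sign of $v_1$. We do the same with the second coordinate. If now $n=v_1-v_2>0$, then $s_2-s_1=j_2-j_1+n>n$, and we replace $\sv$ by $\sv+(n,-n)$. This is an even point on the segment from $\sv$ to $(s_2,s_1)$, hence it belongs to $S$; the replacement exchanges $v_1$ and $v_2$. Since $\vv$ is odd, we end up with $0\le v_1<v_2$.

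We have $d(\jv-\ev_l)\le\varphi(\vv-\ev_l)$ for $l=1,2$. If $v_1=0$, this gives $d(\jv-\ev_2)\le d(\jv)-1$ and $d(\jv-\ev_1)\le d(\jv)+1$. If $v_1\ge1$, it gives $d(\jv-\ev_2)\le d(\jv)-\frac12$ by \eqref{half}, and $d(\jv-\ev_1)\le d(\jv)$ by monotonicity. In both cases \eqref{key} follows.
\end{proof}

\begin{proposition}\label{prop:steps}
If $S=K\cap\Ze$ is as above and $S\supset\mN$, then $S$ has a calibration.
\end{proposition}

\begin{proof}
Let $M=\max\{s_2:\sv\in S\}$. We note that
\begin{equation}\label{core}
\text{every even point $(x,y)$ with $x\in\{0,1\}$ and $0\le y\le M$ belongs to $S$.}
\end{equation}
Indeed, take $(a,M)\in S$. If $a\ne0$, then $K\supset[-1,1]\times[-M,M]$. If $a=0$, then $M$ is even and $K\supset\{|x|+|y|\le M\}$, and this set contains all the points in \eqref{core}.

{\bf Step 1: definition of the weights.}
Let $\jv=(x,y)\in W$. We call $\jv$ \emph{remote} if $x=0$ and $y>2M$. A remote point sends $\frac12$ to $\jv-\ev_2$ and nothing else. Any other $\jv\in W$ sends $\frac12$ to $\jv-\ev_2$, $\frac14$ to $\jv-\ev_1$, and an \emph{extra} $\frac14$ to $\jv+\uv(\jv)$, where
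\begin{equation}\label{rule}
\uv(\jv)=\begin{cases}
-\ev_1&\text{if }x\ge1\text{ and }y\le M,\\
\phantom{-}\ev_2&\text{if }x+y>2M,\\
\phantom{-}\ev_1&\text{otherwise}
\end{cases}
\end{equation}
(see Figure~\ref{fig:rule}). If $x=0$ and $\jv$ is not remote, then $\uv(\jv)=\ev_1$. So every point of the vertical axis sends equal masses to the left and to the right, and $m$ extends by symmetry to all odd points. Clearly $m\le\frac12$.

\begin{figure}[ht]
$$
\begin{array}{r|cccccccccc}
9&\ast&\circ&\uparrow&\circ&\uparrow&\circ&\uparrow&\circ&\uparrow&\circ\\
8&\circ&\uparrow&\circ&\uparrow&\circ&\uparrow&\circ&\uparrow&\circ\\
7&\rightarrow&\circ&\uparrow&\circ&\uparrow&\circ&\uparrow&\circ\\
6&\circ&\rightarrow&\circ&\uparrow&\circ&\uparrow&\circ\\
5&\rightarrow&\circ&\rightarrow&\circ&\uparrow&\circ\\
4&\bullet&\leftarrow&\circ&\leftarrow&\circ\\
3&\rightarrow&\bullet&\leftarrow&\circ\\
2&\bullet&\leftarrow&\circ\\
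1&\rightarrow&\bullet\\
0&\bullet\\ \hline
&0&1&2&3&4&5&6&7&8&9
\end{array}
$$
\caption{The directions $\uv(\jv)$ for $M=4$. Circles are even points, the black ones being those in \eqref{core}. The asterisk is a remote point.}
\label{fig:rule}
\end{figure}

{\bf Step 2: the mass received.}
Let $\iv=(x,y)\notin S$ be even, with $0\le x\le y$. It receives $\frac12$ from its upper neighbor. If $x\ge1$, then by \eqref{rule} and by parity its left neighbor sends it $\frac14$ when
\begin{equation}\label{left}
y>M\quad\text{and}\quad x+y\le2M,
\end{equation}
and nothing otherwise; for $x=1$ we use here that $y>M$ by \eqref{core}. There are three cases.

(i) If $x=0$, then $y>M$ by \eqref{core}. Thus $\iv$ receives $\frac14$ from each of $(\pm1,y)$, and nothing from below.

(ii) If $x=y$, then \eqref{left} fails. By symmetry about the diagonal, $\iv$ receives $\frac12$ from the right, and nothing from the left or from below.

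(iii) If $0<x<y$, then $x\le y-2$ and all the neighbors of $\iv$ are in $W$. The point $\iv$ receives $\frac14$ from the right. It receives an extra $\frac14$ from the right if $y\le M$, from the left if \eqref{left} holds, and from below if $x+y>2M$. Exactly one of these three conditions is satisfied.

In each case the total is $1$, which proves (a).

{\bf Step 3: conditions (b) and (c) at non-remote points.}
Let $\jv\in W$ be non-remote and let $\iv=\jv+\uv(\jv)$. By the triangle inequality $d(\iv)\le d(\jv)+1$. Adding this to \eqref{key} and dividing by $4$ we obtain \eqref{mean}, and thus (b). If equality holds, then $d(\iv)=d(\jv)+1$, so that $\iv\notin S$. The point $\iv$ receives mass from $\jv$ and from $\jv'=\iv+\ev_2\in W$. Since $\jv'-\jv$ is one of $(-1,1)$, $(0,2)$, $(1,1)$, and $0\le j_1<j_2$, we have $|\jv'|>|\jv|$. This proves (c).

{\bf Step 4: remote points.}
Let $\jv=(0,y)$ with $y\ge2M+1$, and let $h$ be the largest even integer not exceeding $M$. Then $(0,h)\in S$, whence $d(\jv-\ev_2)\le y-1-h$. On the other hand $(0,h+2)$ is not in $S$, hence not in $\mN$, and since $\alpha\notin\Lambda^\varphi$ we have $4/\alpha<h+2$. As $d(\jv)\ge y-M$, we get
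$$
\frac4\alpha+d(\jv-\ev_2)<y+1\le2(y-M)\le2d(\jv).
$$
Multiplying by $\alpha/2$ and rearranging gives $w(\jv)<\frac12w(\jv-\ev_2)$. So (b) holds strictly, and (c) is void.
\end{proof}

\subsection{The discrete flow}

\begin{theorem}\label{thm:nucleation}
Let $\varphi$ be a symmetric absolute normalized norm and let $\alpha>0$, $\alpha\notin\Lambda^\varphi$. Then scheme \eqref{scaled} has a unique solution, and for every $k\ge1$
$$
S_k=\underbrace{\mN+\dots+\mN}_{k\text{ times}}=kP\cap\Ze .
$$
In particular $S_k$ is $\Ze$-convex; that is, $S_k=\conv(S_k)\cap\Ze$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:first} and Lemma~\ref{lem:cal}, the only choice for $S_1$ is $\mN$. Suppose that $S_k=\mN[k]$ for some $k\ge1$. Then $S_k\supset\mN$, and $S_k=kP\cap\Ze$ by Lemma~\ref{lem:sum}. Proposition~\ref{prop:steps} applies with $K=kP$, and by Lemma~\ref{lem:cal} the only choice for $S_{k+1}$ is $S_k+\mN=\mN[k+1]$.
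\end{proof}

\begin{remark}[on the hypotheses]
Assumption (H3) of \cite{BST} is the inequality $\varphi(h,h+1)-\varphi(h,h)\ge\frac12$, which always holds by \eqref{H3}. Their condition on the discrete edges of $\mN$ is a true restriction: according to \cite[Example 36]{BST} it fails for the $\ell^3$-norm and $\alpha=0.71$, a case covered by Theorem~\ref{thm:nucleation}. The one-step statement \cite[Proposition 30]{BST} and our Proposition~\ref{prop:steps} are not comparable, since the former has conditions on the edges of $S$ while the latter requires $S\supset\mN$. This inclusion holds along the evolution for all $k\ge1$.
\end{remark}

\section{The limit motion}\label{sec:limit}

\begin{theorem}\label{thm:limit}
Let $\varphi$ be a symmetric absolute normalized norm and let $\alpha>0$, $\alpha\notin\Lambda^\varphi$. At regime $\e=\alpha\tau$, scheme \eqref{scheme} has a unique discrete solution $E_{\e,\tau}$ for each $\e$, and a unique minimizing movement, given by
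$$
E(t)=\alpha t\,P,\qquad t\ge0 .
$$
Moreover, $\chi_{E_{\e,\tau}(t)}\weakcs\frac12\chi_{E(t)}$ in $L^\infty(\R^2)$ as $\e\to0$, for every $t\ge0$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:nucleation}, the only discrete solution is $E_{\e,\tau}(t)=\e E(kP\cap\Ze)$ with $k=\lfloor\alpha t/\e\rfloor$. Given a point of $kP$, round each of its coordinates towards zero to an even integer. Since $kP$ is convex and symmetric, the result is a point of $kP\cap\Ze$, at distance at most $2\sqrt2$ from the original one. As $|\e k-\alpha t|\le\e$, the Hausdorff distance satisfies
$$
d_{\mathcal H}\bigl(E_{\e,\tau}(t),\alpha tP\bigr)\le\bigl(2\sqrt2+\diam P\bigr)\,\e ,
$$
which proves the first claim.

Let $C_\e=\e E(\Ze)$. By periodicity $\chi_{C_\e}\weakcs\frac12$. If $\x$ is in the interior of $E(t)$, then a fixed neighborhood of $\x$ is contained in $\e kP$ for small $\e$; if $\x\notin E(t)$, then a fixed neighborhood of $\x$ is disjoint from $\e kP$. Hence $\chi_{E_{\e,\tau}(t)}-\chi_{E(t)}\chi_{C_\e}\to0$ at every point outside the null set $\partial E(t)$. By dominated convergence this difference tends to $0$ weakly$^*$, and the second claim follows.
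\end{proof}

\begin{remark}[velocity and pinning]
In \cite{BST} the limit is written as $v_\alpha^\varphi\,t\,P_\alpha^\varphi$, where $v_\alpha^\varphi=\alpha\max_{\iv\in\mN}i_1$ and $P_\alpha^\varphi=(\alpha/v_\alpha^\varphi)P$, with $P_\alpha^\varphi=\{\zero\}$ if $\mN=\{\zero\}$. This is the same set as $\alpha tP$. The smallest norm of a nonzero even point is $\varphi(1,1)$, so that for $\alpha\notin\Lambda^\varphi$ the motion is pinned at the origin exactly when $\alpha>4/\varphi(1,1)$.
\end{remark}

\end{document}
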